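\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\AA}{\mathcal{A}}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{A Short Proof of the Discrepancy Bounds\\ for Boxes and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tusn\'ady's problem asks how evenly $n$ points in $\R^d$ can be colored red and blue with respect to axis-aligned boxes. Nikolov showed that discrepancy $O(\log^{d-1/2} n)$ can always be achieved, both for boxes and for the dilated translates of any fixed convex polytope. This bound is now known to be tight.

We give a short, self-contained proof of it. The idea is to apply Banaszczyk's transform to convex functions instead of convex bodies. The required Gaussian inequality then holds on each line separately, and follows from comparing two slopes of a convex function of one variable. No symmetrization, random walk, or coupling is needed. For polytopes we replace the geometric decomposition in the original proof by a linear dependence argument. We also include a short reduction which carries the lower bound for boxes over to every polytope with non-empty interior.
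\end{abstract}

\section{Introduction}

For a coloring $\chi\colon P \to \{-1,1\}$ of a finite set $P \subset \R^d$ and a set $F \subseteq \R^d$, write $\chi(F) := \sum_{p \in P \cap F} \chi(p)$. The combinatorial discrepancy of a family $\FF$ of subsets of $\R^d$ is
\[
\disc(n,\FF) := \max_{|P| = n}\ \min_{\chi}\ \max_{F \in \FF} |\chi(F)|.
\]
See~\cite{Mat10} for background. Throughout, $d \ge 2$, $n \ge 2$, and $[n] := \{1,\ldots,n\}$. Subscripts in asymptotic notation list the parameters on which the implied constant may depend.

Let $\AA_d$ consist of the anchored boxes $A(x) := \{y \in \R^d : y_i \le x_i \ \forall i \in [d]\}$, $x \in \R^d$. By inclusion-exclusion, allowing all axis-aligned boxes changes the discrepancy by a factor of at most $2^d$. Tusn\'ady's problem, first studied by Beck~\cite{Bec81}, is to determine the growth of $\disc(n,\AA_d)$. Larsen~\cite{Lar14} proved the upper bound $O_d(\log^{d+1/2} n)$, and Bansal and Garg~\cite{BG16} lowered it to $O_d(\log^d n)$. Our subject is the next improvement, which is the main result of Nikolov~\cite{Nik17}.

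\begin{theorem}\label{thm:boxes}
For every $d \ge 2$, we have $\disc(n,\AA_d) = O_d(\log^{d-1/2} n)$.
\end{theorem}

Matching lower bounds appear in recent preprints of Wei~\cite{Wei26} for $d = 2$, and of Wengiel~\cite{Wen26} and Lei~\cite{Lei26} in higher dimensions.

The difficulty in Theorem~\ref{thm:boxes} lies in choosing signs for a sequence of vectors so that all partial sums are small. Nikolov used a theorem of Banaszczyk~\cite{Ban12} for this purpose. That theorem rests on an inequality for the Gaussian measure of convex bodies~\cite{Ban98}, whose proof uses Ehrhard symmetrization, even in the simplified form due to Szusterman~\cite{Szu25}. The online algorithm of Kulkarni, Reis, and Rothvoss~\cite{KRR24} also builds on Banaszczyk's work. The simplest earlier route that we know is through the algorithm of Aden-Ali~\cite{Ade26}; see~\cite{Wen26} for the deduction. Following Liu, Sah, and Sawhney~\cite{LSS22}, Aden-Ali constructs a lazy random walk which preserves Gaussian measure. He shows that its transition probabilities are balanced, and then builds a coupling of three copies whose steps always add up to a sign.

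We replace these arguments by one elementary inequality for convex functions, Lemma~\ref{lm:step}, after which the signs are chosen greedily. The complete proof of Theorem~\ref{thm:boxes} consists of Sections~\ref{sect:series} and~\ref{sect:boxes}. Unlike Aden-Ali's proof, it does not provide an efficient algorithm.

Next, for a convex polytope $B \subset \R^d$, let $\TT_B := \{tB + x : t > 0,\ x \in \R^d\}$. We also reprove Nikolov's extension of Theorem~\ref{thm:boxes} to these families.

\begin{theorem}\label{thm:polytopes}
For every $d \ge 2$ and every closed convex polytope $B \subset \R^d$, we have $\disc(n,\TT_B) = O_{d,B}(\log^{d-1/2} n)$.
\end{theorem}

As in~\cite{Nik17}, the proof covers all polyhedra whose defining halfspaces have normals in a fixed finite set.

The remaining discrepancy result of~\cite{Nik17} is a lower bound of $\Omega_{d,B}(\log^{d-1} n)$ for generic $B$, proved by Fourier analysis. Wengiel~\cite{Wen26} showed that it can be obtained, without genericity, by a reduction from boxes. For completeness we give a short proof of such a reduction.

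\begin{theorem}\label{thm:lb}
If the convex polytope $B \subset \R^d$ has non-empty interior, then $\disc(n,\TT_B) \ge \disc(n,\AA_d)$. In particular, $\disc(n,\TT_B) = \Omega_d(\log^{d-1} n)$.
\end{theorem}

The last assertion uses the lower bound for boxes of Matou\v{s}ek, Nikolov, and Talwar~\cite{MNT20}. No other result from discrepancy theory is assumed in our proofs.

\section{Applications}

We briefly recall two known uses of these results. Neither is needed later.

\subsection{Geometric Discrepancy and Numerical Integration}

By the transference principle, Theorem~\ref{thm:boxes} implies that every Borel probability measure on $[0,1]^d$ is approximated on all anchored boxes, with error $O_d(n^{-1}\log^{d-1/2} n)$, by the empirical measure of some $n$ points~\cite{ABN17}. This gives quasi-Monte Carlo integration rules for arbitrary measures, and the coloring step in their construction now has an elementary proof.

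\subsection{Range Searching and Differential Privacy}

The proof of Theorem~\ref{thm:lb} realizes each set system induced by anchored boxes inside one induced by translates of $B$, on the same number of points. Hence the lower bounds for oblivious data structures and for private range counting discussed in~\cite[Section~2]{Nik17}, which depend only on the set system, pass from boxes to $B$ without loss.

\section{Preliminaries and Techniques}

We write $G$ for a standard Gaussian vector in $\R^N$ and $\log$ for the natural logarithm. Convex functions are finite everywhere, and therefore continuous.

\subsection{Signed Series of Vectors}\label{sect:series}

The better of two signs gives the value $\min\{f(x+v), f(x-v)\}$, which need not be convex in $x$. The following lemma restores convexity at no cost in Gaussian expectation.

\begin{lemma}\label{lm:step}
Let $f\colon \R^N \to [0,\infty)$ be convex and let $\|v\|_2 \le 1/5$. There is a convex function $g\colon \R^N \to [0,\infty)$ such that
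\[
\min\{f(x+v), f(x-v)\} \le g(x) \quad \forall x \in \R^N,
\qquad\text{and}\qquad
\E g(G) \le \E f(G).
\]
\end{lemma}

\begin{proof}
We may assume $v \ne 0$. Define
\begin{equation}\label{eq:g}
g(x) := \min_{|s| \le 2}\ \max\{f(x+(s-1)v),\ f(x+(s+1)v)\}.
\end{equation}
The maximum is jointly convex in $(x,s)$, so $g$ is convex. For $|s| \le 2$ the interval $[s-1,s+1]$ contains $1$ or $-1$, and a convex function on an interval is largest at an endpoint. This gives the first inequality.

For the second, write $G = Y + Zv$, where $Y$ is orthogonal to $v$, and $Z \sim N(0,\|v\|_2^{-2})$ is independent of $Y$. The density of $Z$ is at most $1/(5\sqrt{2\pi}) < 1/12$. Fix a value $y$ of $Y$ and set
\[
\varphi(z) := f(y+zv), \qquad
\psi(z) := g(y+zv) = \min_{|c-z| \le 2} \max\{\varphi(c-1), \varphi(c+1)\}.
\]
It suffices to show that $\E\psi(Z) \le \E\varphi(Z)$. If $\varphi$ is monotone, then one of the choices $c = z \pm 1$ shows that $\psi \le \varphi$.

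Otherwise $\varphi$ has a minimizer $z_0$. The difference $\varphi(c+1) - \varphi(c-1)$ is continuous and non-decreasing in $c$. It is non-positive at $z_0 - 1$ and non-negative at $z_0+1$, so it vanishes at some $a$ with $|a - z_0| \le 1$. Let $h := \varphi(a+1) - \varphi(z_0) \ge 0$. We claim that
\begin{equation}\label{eq:gain}
\psi(z) \le
\begin{cases}
\varphi(z) + h & \text{if } |z-a| \le 2,\\
\varphi(z) - h/2 & \text{if } |z-a| > 2.
\end{cases}
\end{equation}
In the first case, take $c = a$ to get $\psi(z) \le \varphi(z_0) + h \le \varphi(z) + h$. In the second, assume by symmetry that $z > a+2$, and take $c = z-2$. As $c > a$, the larger of the two values is $\varphi(c+1)$, so $\psi(z) \le \varphi(z-1)$. Moreover $z_0 \le a+1 < z-1$, so comparing the slopes of $\varphi$ on $[z_0,a+1]$ and $[z-1,z]$ gives
\[
h \le (a+1-z_0)\bigl(\varphi(z) - \varphi(z-1)\bigr) \le 2\bigl(\varphi(z) - \varphi(z-1)\bigr).
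\]
This proves~\eqref{eq:gain}. Finally, $\Pr(|Z-a| \le 2) \le 4/12 = 1/3$, and hence
\[
\E\psi(Z) \le \E\varphi(Z) + \frac13 \cdot h - \frac23 \cdot \frac h2 = \E\varphi(Z). \qedhere
\]
\end{proof}

\begin{lemma}\label{lm:series}
Let $f\colon \R^N \to [0,\infty)$ be convex, and let $v_1,\ldots,v_n \in \R^N$ have norm at most $1/5$. There are signs $\chi_1,\ldots,\chi_n \in \{-1,1\}$ whose partial sums $x_k := \sum_{j \le k} \chi_j v_j$ satisfy
\[
\sum_{k=1}^n f(x_k) \le n\,\E f(G).
\]
\end{lemma}

\begin{proof}
Put $g_n := 0$. For $k = n,\ldots,1$, let $g_{k-1}$ be the function that Lemma~\ref{lm:step} gives for $f + g_k$ and $v_k$. Then $\E g_0(G) \le n\,\E f(G)$. Now start from $x_0 = 0$ and, for $k = 1,\ldots,n$, choose $\chi_k$ so that
\[
f(x_k) + g_k(x_k) \le g_{k-1}(x_{k-1}).
\]
Adding these inequalities gives $\sum_k f(x_k) \le g_0(0)$, and $g_0(0) \le \E g_0(G)$ by Jensen's inequality.
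\end{proof}

\subsection{Techniques}

The operation~\eqref{eq:g} comes from Banaszczyk~\cite{Ban98}: if $K$ is a sublevel set of $f$, then the corresponding sublevel set of $g$ is his transform
\[
\bigl((K-v) \cap (K+v)\bigr) + [-2v,2v].
\]
The backward recursion in Lemma~\ref{lm:series} likewise follows~\cite{Ban12}. The transform lengthens the long chords of $K$ parallel to $v$ and deletes the short ones. For a single body, the loss on some lines must therefore be recovered on other lines, and this is where symmetrization enters. For a function, the loss at low levels is recovered at higher levels \emph{on the same line}, as~\eqref{eq:gain} shows. This observation is our main contribution.

Gaussian comparisons for convex functions of signed sums are not themselves new. Up to the constant, Lemma~\ref{lm:series} also follows from~\cite{Ade26}. Ercan~\cite{Erc26} deduces such a comparison for the final sum from Banaszczyk's theorem, and obtains stronger ones by an argument involving epigraphs.

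In Section~\ref{sect:boxes} we follow Nikolov~\cite{Nik17} in treating the last coordinate as time, and in applying the standard dyadic decomposition to the other coordinates only. In Section~\ref{sect:polytopes}, where~\cite{Nik17} relies on a decomposition of Matou\v{s}ek~\cite{Mat99}, we use the fact that an empty cell of a hyperplane arrangement gives a polynomial identity among indicators of halfspaces. Such identities are familiar from the work of Varchenko and Gelfand~\cite{VG87}.

\section{Upper Bound for Tusn\'ady's Problem}\label{sect:boxes}

Let $W \subset \R^d$ be a non-empty finite set of non-zero vectors. A \emph{$W$-halfspace} is a set $\{x : \langle w,x\rangle \le b\}$ with $w \in W$ and $b \in \R$. The following lemma serves for both upper bounds.

\begin{lemma}\label{lm:prefix}
Any set of points $p_1,\ldots,p_n \in \R^d$ has a coloring $\chi$ such that, for every $k \in [n]$ and every intersection $C$ of $d-1$ $W$-halfspaces,
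\[
|\chi(C \cap \{p_1,\ldots,p_k\})| = O_{d,|W|}(\log^{d-1/2} n).
\]
\end{lemma}

\begin{proof}
Let $r := |W|$, $L := 1 + \lfloor \log_2 n \rfloor$, and $t := (rL)^{d-1}$. For each $w \in W$, list the points by increasing $\langle w,\cdot\rangle$, breaking ties arbitrarily. For each $\ell = 0,\ldots,L-1$, cut this list into consecutive \emph{blocks} of $2^\ell$ points, the last of which may be shorter. Every point lies in at most $rL$ blocks. A $W$-halfspace cuts off an initial segment of one of the lists. By the binary expansion of its length, that segment is a disjoint union of at most $L$ blocks.

Let $R_1,\ldots,R_N$ be the non-empty sets obtained by intersecting $d-1$ blocks, with repetition allowed. Every point lies in at most $t$ of them. Let $S_1,\ldots,S_m$ be the non-empty sets of points cut out by intersections of $d-1$ $W$-halfspaces. Then $m \le (rn)^{d-1}$, and each $S_i$ is a disjoint union of at most $t$ of the sets $R_1,\ldots,R_N$.

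Let $u_i \in \{0,1\}^N$ indicate the sets in this union. Let $v_j \in \R^N$ be $1/(5\sqrt t)$ times the indicator vector of those $R_1,\ldots,R_N$ that contain $p_j$. Then
\[
\|u_i\|_2^2 \le t, \qquad \|v_j\|_2 \le \frac15, \qquad
\langle u_i,v_j\rangle = \frac{1_{S_i}(p_j)}{5\sqrt t}.
\]
Apply Lemma~\ref{lm:series} to the convex function
\[
f(x) := \sum_{i=1}^m \exp\left(\frac{\langle u_i,x\rangle^2}{4t}\right),
\]
and put $\chi(p_j) := \chi_j$. Each $\langle u_i,G\rangle$ is a centered Gaussian of variance at most $t$, so $\E f(G) \le \sqrt2\, m$. Thus $f(x_k) \le 2mn$ for all $k$, and so
\[
|\chi(S_i \cap \{p_1,\ldots,p_k\})| = 5\sqrt t\,|\langle u_i,x_k\rangle| \le 10\,t\sqrt{\log(2mn)}
\]
for all $i$ and $k$. The right hand side is $O_{d,r}(\log^{d-1/2} n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Number the points of $P$ in non-decreasing order of their last coordinate. Every non-empty set $A(x) \cap P$ then has the form
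\[
\{y : y_1 \le x_1, \ldots, y_{d-1} \le x_{d-1}\} \cap \{p_1,\ldots,p_k\}.
\]
Apply Lemma~\ref{lm:prefix} with $W$ the first $d-1$ standard basis vectors.
\end{proof}

\section{Upper Bound for an Arbitrary Polytope}\label{sect:polytopes}

Keep the points $p_1,\ldots,p_n$ sorted by their last coordinate, and call a set of consecutive points an \emph{interval}. Given $W$ and a coloring $\chi$, define
\[
D_q := \max |\chi(I \cap H_1 \cap \cdots \cap H_q)|,
\]
where $I$ ranges over intervals and $H_1,\ldots,H_q$ over $W$-halfspaces. Since a $W$-halfspace may contain all the points, $D_q$ is non-decreasing in $q \ge 0$.

\begin{lemma}\label{lm:eliminate}
For every coloring and every $q \ge d$, we have $D_q \le 2^{q+1} D_{q-1}$.
\end{lemma}

\begin{proof}
Fix $I$ and $H_1,\ldots,H_q$, and write $H_i = \{x : \ell_i(x) \ge 0\}$ with $\ell_i$ affine. As $q > d-1$, some non-trivial combination $\ell = \sum_i c_i \ell_i$ depends on the last coordinate only. We may assume that $J := \{i : c_i > 0\}$ is non-empty. For $K \subseteq [q]$, consider the cell
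\[
C_K := \{x : \ell_i(x) < 0 \text{ for } i \in K,\ \ \ell_i(x) \ge 0 \text{ for } i \notin K\}.
\]
Then $\ell < 0$ on $C_J$, and $\ell \ge 0$ on $C_{[q] \setminus J}$. The sequence $\ell(p_j)$ is monotone, so splitting $I$ according to whether $\ell \ge 0$ produces two intervals, possibly empty, each of which misses one of these two cells.

If an interval $I'$ misses $C_K$, then
\[
\prod_{i \in K} (1 - 1_{H_i}) \prod_{i \notin K} 1_{H_i} = 0 \quad \text{on } I'.
\]
Expanding this identity expresses $\prod_{i=1}^q 1_{H_i}$, on $I'$, as a signed sum of fewer than $2^q$ products, each with at most $q-1$ factors. Therefore $|\chi(I' \cap H_1 \cap \cdots \cap H_q)| \le 2^q D_{q-1}$. Adding the bounds for the two intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Write $B$ as an intersection of finitely many closed halfspaces, and let $W$ be the set of their outer unit normals. Every member of $\TT_B$ is an intersection of $r := |W|$ $W$-halfspaces. Take the coloring from Lemma~\ref{lm:prefix}. An interval is a difference of two prefixes, so $D_{d-1} = O_{d,r}(\log^{d-1/2} n)$. Monotonicity (if $r < d$) or repeated use of Lemma~\ref{lm:eliminate} (if $r \ge d$) gives $D_r = O_{d,r}(\log^{d-1/2} n)$, and this bounds $|\chi(F)|$ for all $F \in \TT_B$.
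\end{proof}

Any intersection of finitely many $W$-halfspaces is an intersection of at most $|W|$ of them. So the same coloring works for all such polyhedra, as claimed after Theorem~\ref{thm:polytopes}.

\section{Lower Bound}

We use the following result of~\cite{MNT20}: the grid $[k]^d$ has a subset whose discrepancy with respect to $\AA_d$ is $\Omega_d(\log^{d-1} k)$. Adding points which exceed all the others in every coordinate cannot decrease discrepancy, so $\disc(n,\AA_d) = \Omega_d(\log^{d-1} n)$. It remains to compare $B$ with boxes. We do so by rescaling a neighborhood of a vertex until it looks like an orthant.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Choose faces $F_0 \subset F_1 \subset \cdots \subset F_d = B$ with $\dim F_j = j$, and a point in each $F_j \setminus F_{j-1}$. These $d$ points and the vertex $F_0$ are affinely independent. Invertible affine maps of $B$ do not change $\disc(n,\TT_B)$, so we may assume that $F_0 = \{0\}$ and that the chosen points are the standard basis vectors $e_1,\ldots,e_d$.

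Near the origin, $B$ is defined by the inequalities $\langle a,x\rangle \ge 0$ of the facets through $0$. Each such $a$ has non-negative coordinates, since $e_j \in B$. Let $j(a)$ be the index of its first non-zero coordinate. Every $j \in [d]$ occurs as some $j(a)$. Indeed, $F_{j-1}$ is the intersection of the facets containing it, so one of these facets contains $0,e_1,\ldots,e_{j-1}$ but not $e_j$.

Let $\Lambda y := (\eps y_1, \eps^2 y_2, \ldots, \eps^d y_d)$. If $y$ has no zero coordinate, then $\langle a,\Lambda y\rangle$ has the sign of $y_{j(a)}$ for all small enough $\eps > 0$. For such $\eps$, therefore,
\begin{equation}\label{eq:orthant}
\Lambda y \in B \iff y_j > 0 \text{ for all } j \in [d].
\end{equation}

Now let $P$ be an $n$-point set. Choose a finite set $X$ such that the boxes $A(x)$, $x \in X$, induce on $P$ all the sets that $\AA_d$ induces. After increasing the coordinates of each $x$ slightly, we may assume that no difference $x-p$, with $x \in X$ and $p \in P$, has a zero coordinate. Take $\eps$ so small that~\eqref{eq:orthant} holds for all these differences. Then
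\[
p \in A(x) \iff \Lambda(x-p) \in B \iff -\Lambda p \in B - \Lambda x.
\]
So translates of $B$ induce on the $n$-point set $-\Lambda P$ a copy of every set that $\AA_d$ induces on $P$. This gives $\disc(n,\TT_B) \ge \disc(n,\AA_d)$.
\end{proof}

\end{document}
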